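\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}[1]{\widetilde{#1}}

\title[Fundamental Groups of Character Varieties]{Fundamental Groups of Character Varieties: Universality and Chordal Graphs}
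\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the conjecture of Biswas, Lawton and Ramras on fundamental groups of character varieties of exponent-canceling groups. It fails for every non-Abelian target, and for a compact or complex simple target every finitely presented group occurs. We also extend their formula to right-angled Artin groups of chordal graphs and to free products.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{connected real reductive group} we mean the identity component $G$ of the real points of a reductive algebraic group over $\R$. Connected compact Lie groups and connected reductive $\C$-groups are examples. Write $K$ for a maximal compact subgroup and $DG=[G,G]$. For a finitely presented group $\Gamma$, the character variety $\fX_\Gamma(G)$ is the space of closed conjugation orbits in $\hm(\Gamma,G)$. It is the largest Hausdorff quotient of $\hm(\Gamma,G)/G$ (see \cite{RS}). The components of the trivial representation are denoted by $\hm^0(\Gamma,G)$ and $\fX^0_\Gamma(G)$. The group $\Gamma$ is \emph{exponent-canceling of rank $r$} if it has a finite presentation on $r$ generators whose relators lie in the commutator subgroup of the free group.

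Building on \cite{BL,GPS,LR}, Biswas, Lawton and Ramras \cite[Theorem 1.1, Corollary 1.2]{BLR} proved that
\begin{equation}\label{formula}
\pi_1(\fX^0_\Gamma(G))\,\cong\,\pi_1(K/DK)^r
\end{equation}
for free and free Abelian groups, and for closed orientable surface groups when $G$ is compact or complex. (For such $G$ one may write $G/DG$ in place of $K/DK$.) They conjectured that \eqref{formula} holds for all connected real reductive $G$ and all exponent-canceling $\Gamma$; see \cite[Conjecture 2.7]{BLR} and also \cite{BLR2}. Our main theorem shows that the formula can be off by an arbitrary finitely presented group.

\begin{theorem}\label{main}
Let $G$ be a non-Abelian connected real reductive group.
\begin{enumerate}
\item Suppose $G$ is compact or complex. Choose a simple factor of its Lie algebra of largest dimension, and let $k$ be the number of simple factors isomorphic to it. For every finitely presented group $\pi$ there is an exponent-canceling group $\Gamma$, of some rank $r$, with
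$$\pi_1(\fX^0_\Gamma(G))\,\cong\,\pi^k\times\pi_1(G/DG)^r.$$
\item For arbitrary $G$, every finite connected simplicial complex is a homotopy retract of $\fX^0_\Gamma(G)$ for some exponent-canceling $\Gamma$.
\end{enumerate}
\end{theorem}

If $G$ is Abelian then $\fX_\Gamma(G)=G^r$. The conjecture is therefore decided for every target.

\begin{corollary}
Formula \eqref{formula} holds for all exponent-canceling $\Gamma$ if and only if $G$ is Abelian. If $G$ is a compact or complex simple group, then every finitely presented group is $\pi_1(\fX^0_\Gamma(G))$ for some exponent-canceling $\Gamma$.
\end{corollary}

\begin{corollary}\label{undecidable}
Fix a non-Abelian connected compact or complex reductive group $G$. No algorithm decides, from an exponent-canceling presentation of $\Gamma$, whether \eqref{formula} holds.
\end{corollary}

So the groups satisfying \eqref{formula} admit no effective characterization. The known class can still be enlarged considerably. The right-angled Artin group $A_L$ of a finite graph $L$ is generated by the vertices of $L$, subject to the relations that adjacent vertices commute. The graph is \emph{chordal} if it has no induced cycle of length at least four. Edgeless graphs and complete graphs are chordal, so the next theorem contains all the cases treated in \cite{BLR}.

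\begin{theorem}\label{positive}
Let $G$ be a connected real reductive group. Then \eqref{formula} holds when $\Gamma$ is a free product of finitely many groups, each of which is
\begin{enumerate}
\item the right-angled Artin group of a chordal graph, or
\item a closed orientable surface group, provided $G$ is compact or complex.
\end{enumerate}
\end{theorem}

\begin{remark}
The exponent in Theorem \ref{main}(1) cannot be removed, because $\fX^0_\Gamma(G^k)=\fX^0_\Gamma(G)^k$.
\end{remark}

\begin{remark}
For $\mathrm{SU}(2)$ there is a small counterexample to the conjecture. The traces of $a$, $b$, $ab$ identify the character variety of the free group $\langle a,b\rangle$ with a $3$-ball whose boundary consists of the commuting pairs. A non-commuting pair satisfies $[a^2,b]=[a,b^2]=1$ exactly when $\mathrm{tr}\,a=\mathrm{tr}\,b=0$. These two relations therefore cut out a sphere together with a chord, which has fundamental group $\Z$.
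\end{remark}

\begin{remark}
The closest precedents for Theorem \ref{main} are the universality theorems of Kapovich--Millson \cite{KM1,KM2} and Rapinchuk \cite{Rap}. The former describe open subsets of character varieties for targets of rank one. In the latter the target depends on the variety being realized, and the trivial representation is isolated. We borrow from \cite{KM1,KM2} the idea of using a rigid subgroup as a frame of reference. Encoding a disjunction of equations by iterated commutators is familiar from algebraic geometry over groups \cite{BMR}. What is needed here in addition is control of the entire component of the trivial representation, reducible representations included.

Related to Theorem \ref{positive}, Florentino and Lawton \cite{FL} retract complex character varieties onto compact ones for free products of nilpotent groups and for star-shaped right-angled Artin groups. Connected components of $\hm(A_L,G)$ are studied in \cite{BCDLM}.
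\end{remark}

\section{Chordal Graphs and Free Products}

We set $[a,b]=aba^{-1}b^{-1}$. In this section $\Gamma$ has a fixed exponent-canceling presentation of rank $r$, and $T$ is a maximal torus of $K$. Thus $T^r\subset\hm^0(\Gamma,G)\subset G^r$. We also have $r$ \emph{factor inclusions} $G\to\hm^0(\Gamma,G)$, each of which sends all generators but one to $1$. Following \cite{BLR}, we call $(\Gamma,G)$ \emph{inclusion generating} if loops coming from these inclusions generate $\pi_1(\hm^0(\Gamma,G))$.

We use three results from \cite{BLR}.
\begin{itemize}
\item[(F1)] For connected real reductive $G$, the map $\pi_1(\hm^0(\Gamma,G))\to\pi_1(\fX^0_\Gamma(G))$ is onto (Lemma 2.1 and Corollary 2.2 there).
\item[(F2)] For such $G$, $\pi_1(\fX_\Z(G))\cong\pi_1(K/DK)$ (Corollary 1.2).
\item[(F3)] If $\Gamma$ is a closed orientable surface group of genus at least two, and $G$ is simply connected, semisimple, and compact or complex, then $\hm(\Gamma,G)$ is simply connected (Lemma 2.5; the complex case is from \cite{Li}).
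\end{itemize}

\begin{lemma}\label{cover}
Let $G'\to G$ be a covering of connected Lie groups. Then $\hm^0(\Gamma,G')$ is the component of the identity tuple in the preimage of $\hm^0(\Gamma,G)$ in $(G')^r$. If $(\Gamma,G')$ is inclusion generating, so is $(\Gamma,G)$.
\end{lemma}

\begin{proof}
On the preimage, each relator takes values in the discrete kernel, so it equals $1$ on the component of the identity. In particular, a based loop in $\hm^0(\Gamma,G)$ that is null-homotopic in $G^r$ lifts to a loop in $\hm^0(\Gamma,G')$. Any based loop becomes null-homotopic in $G^r$ after multiplication by loops from the factor inclusions. This gives the second claim.
\end{proof}

\begin{lemma}\label{exact}
Let $G$ be a connected real reductive group.
\begin{enumerate}
\item If $(\Gamma,G)$ is inclusion generating, then \eqref{formula} holds.
\item If $G$ is compact or complex and $\wt G$ is the universal cover of $DG$, then the following sequence is exact:
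$$\pi_1(\hm^0(\Gamma,\wt G))\to\pi_1(\fX^0_\Gamma(G))\to\pi_1(G/DG)^r\to1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Loops in $G$ can be pushed into $T$, so $\pi_1(\hm^0(\Gamma,G))$ is a quotient of $\pi_1(T^r)$ and is Abelian. By (F1), the factor inclusions induce a surjection $\pi_1(\fX_\Z(G))^r\to\pi_1(\fX^0_\Gamma(G))$. Restriction to the generators gives a left inverse. Now apply (F2).

(2) The composite is trivial, and the factor inclusions show that the second map is onto. By (F1), a class in its kernel is represented by a loop in $\hm^0(\Gamma,G)$. The coordinates of this loop have classes coming from $\pi_1(DG)$. Multiply it by loops from the factor inclusions of $DG$ to make it null-homotopic in $G^r$. This does not change its class in $\fX^0_\Gamma(G)$, since $\fX_\Z(DG)$ is simply connected by (F2). The new loop lifts to $\hm^0(\Gamma,\wt G\times\mathfrak z)=\hm^0(\Gamma,\wt G)\times\mathfrak z^r$, where the vector group $\mathfrak z$ is the center of the Lie algebra of $G$.
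\end{proof}

Given $X_0\subset X$, say that a path in $X$ with ends in $X_0$ \emph{compresses} if it is homotopic in $X$, through paths with ends in $X_0$, to a path in $X_0$.

\begin{lemma}\label{subdivide}
Suppose $X$ has an open cover, closed under finite intersections, each member $O$ of which satisfies:
\begin{itemize}
\item[(a)] every point of $O$ is joined to $X_0$ by a path in $O$;
\item[(b)] every path in $O$ with ends in $X_0$ compresses in $X$.
\end{itemize}
Then every path in $X$ with ends in $X_0$ compresses.
\end{lemma}

\begin{proof}
Cut the path into pieces that lie in members of the cover. By (a), drag each cut point to $X_0$ within the intersection of the two adjacent members. Then apply (b) to each piece.
\end{proof}

\begin{proposition}\label{chordal}
If $L$ is chordal and $G$ is connected real reductive, then $(A_L,G)$ is inclusion generating.
\end{proposition}

\begin{proof}
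The property passes to direct products of targets and holds for vector groups. By Lemma \ref{cover} we may therefore assume that $G$ is either a simply connected simple complex group $\GG$, or the fixed group of an antiholomorphic involution $\tau$ of $\GG$. Such fixed groups are connected, by a theorem of Cartan. Let $V$ be the vertex set of $L$ and put $R=\hm^0(A_L,G)$. It suffices to show that every path in $R$ with ends in $T^V$ compresses.

We use Lemma \ref{charts} and its notation. Let $\Xi$ be the set of barycenters of the faces of the alcove, taking only the $\tau_*$-invariant faces in the real case. The sets $U_\xi\cap G$ with $\xi\in\Xi$ cover $G$, and this cover is closed under intersections. The retraction $\lambda_t$ of $U_\xi$ preserves $G$.

It also preserves $T$. Indeed, for $g\in T\cap U_\xi$ we have $\lambda_t(g)=g\exp((t-1)X)$ with $X$ elliptic. This $X$ lies in the Lie algebra of $G$ and centralizes $T$, so it lies in the Lie algebra of $T$ by maximality.

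Choose $e\geq 1$ with $(\exp\xi)^e=1$ for all $\xi\in\Xi$, and put
$$R_e=\{\rho\in R\mid\rho(v)^e=1\text{ for all }v\in V\}.$$
Cover $R$ by the sets $R\cap\prod_vU_{\xi_v}$. The retractions preserve commutation. Applied in every coordinate, they retract such a set onto $R\cap\prod_vC_{\xi_v}$, which is open and closed in $R_e$. They do so preserving $T^V$. By Lemma \ref{subdivide} it is enough to prove:
\begin{itemize}
\item[(a$'$)] every point of $R_e$ is joined to $T^V$ within $R_e$;
\item[(b$'$)] every path in $R_e$ with ends in $T^V$ compresses in $R$.
\end{itemize}

We need two facts about a clique $N\subset V$.

First, if $\rho\in R_e$, then $\rho(N)$ lies in a conjugate of $T$. Indeed, it generates a finite group, which we may conjugate into $K$. The space $\hm(\Z^n,G)$ deformation retracts onto $\hm(\Z^n,K)$ by \cite{PS}, and $\hm^0(\Z^n,K)$ consists of the conjugates of $T^n$ by \cite{Ba}.

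Second, along a path $\rho_t$ in $R_e$ we have $\rho_t|_N=g_t(\rho_0|_N)g_t^{-1}$ for some path $g_t$ in $G$ with $g_0=1$. This is because conjugation orbits of homomorphisms from a finite group are open.

We induct on $|V|$, the empty graph being trivial. A chordal graph has a vertex $v$ which forms a clique $N$ together with all its neighbors \cite{Di}. The graph $L-v$ is again chordal.

For (a$'$), join the restriction of $\rho$ to $L-v$ to $T^{V-v}$, using the inductive hypothesis. On $N-v$ this path is conjugation by some $g_t$, and we extend it by $\rho_t(v)=g_t\rho(v)g_t^{-1}$. Thus we may assume that $\rho(w)\in T$ for $w\neq v$. Let $T'$ be a conjugate of $T$ containing $\rho(N)$. Both $T$ and $T'$ are maximal compact tori of the identity component of the centralizer of $\rho(N-v)$, so they are conjugate in that connected group. Conjugating $\rho(v)$ alone along a path in that group moves it into $T$.

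For (b$'$), write $\rho_t|_N=g_t(\rho_0|_N)g_t^{-1}$. Both $T$ and $g_1^{-1}Tg_1$ contain $\rho_0(N)$. As above, after multiplying $g_t$ on the right by a path in the centralizer of $\rho_0(N)$, we may assume that $g_1$ normalizes $T$. Take a path $a_u$ in $T$ from $\rho_0(v)$ to $1$, and replace $\rho_t(v)$ by $g_ta_ug_t^{-1}$. This element commutes with $\rho_t(N-v)$, and it lies in $T$ for $t=0,1$. At $u=1$ the vertex $v$ maps to $1$ along the whole path, and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Each free factor is inclusion generating. This follows from Proposition \ref{chordal}, or, for surfaces of genus at least two, from (F3) and Lemma \ref{cover}. The space $\hm^0$ of a free product is the product of those of the factors. So $(\Gamma,G)$ is inclusion generating, and Lemma \ref{exact}(1) applies.
\end{proof}

\section{Proof of the Main Theorem}

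Fix a simple complex group $\bG$ of adjoint type, with Lie algebra $\fg$ of dimension $d$. Let $H\subset\bG$ be the identity component of a real form, and let $c_0\in H$ have finite order $h>1$. By Jordan's theorem there is an integer $J\geq1$ such that $J$-th powers commute in every finite subgroup of $\mathrm{GL}_d(\C)$.

We use Margulis superrigidity in the following form \cite[Chapter VIII, Theorem B]{Ma}. Let $\bH$ be a simply connected, absolutely almost simple group over a number field $\Bbbk$. Let $S$ be a finite set of places, containing the Archimedean ones, with $\sum_{v\in S}\mathrm{rank}_{\Bbbk_v}\bH\geq2$. Then every finite-dimensional complex representation of $\bH(\mathcal O_S)$ agrees, on a subgroup of finite index, with an algebraic representation of $\prod_{\sigma:\Bbbk\to\C}\bH^\sigma(\C)$. The group $\bH(\mathcal O_S)$ is Zariski dense in this product, and it is finitely presented \cite{BS}.

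\begin{lemma}\label{frame}
There is a finitely presented subgroup
$$\Delta=\langle c,x_1,\dots,x_s\mid\cR\rangle\subset H,\qquad c\neq1,\quad c^h\in\cR,$$
with the following properties.
\begin{enumerate}
\item In $\Delta$, the element $c$ equals a word $w$ that is a product of commutators of $J$-th powers.
\item Let $\bG'$ be a simple complex adjoint group with Lie algebra $\fg'$ of dimension at most $d$. Let $\rho$ be a homomorphism from the free group on $c,x_1,\dots,x_s$ to $\bG'$. Suppose that the module $\fg'$ has a subquotient $M$ on which $\cR$ acts trivially and $c$ does not. Then $\bG'\cong\bG$, the image of $\rho$ is Zariski dense, and $M=\fg'$. Moreover, the centralizers of $\rho(c)$ in $\bG'$ and of $c_0$ in $\bG$ have the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lie algebra of $H$ has a $\Q$-form \cite{Bo}. Let $\bH$ be the corresponding simply connected $\Q$-group, so that $\bH(\R)$ is connected and covers $H$. Commutators of $J$-th powers generate a nontrivial normal subgroup of $H$, and $H$ is simple as an abstract group. Hence $c_0$ is the image of a product $\prod_i[u_i^J,v_i^J]$ with $u_i,v_i\in\bH(\R)$.

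Consider the condition on the $u_i,v_i$ that the image of this product have order $h$ and a centralizer of the same dimension as that of $c_0$. It is semi-algebraic over $\Q$, so it has a solution over a number field $\Bbbk\subset\R$. Choose $S$ so large that the solution lies in $\bH(\mathcal O_S)$ and the rank condition holds. This is possible because $\bH$ is isotropic at almost all places. Let $\Delta$ and $c$ be the images in $H$ of $\bH(\mathcal O_S)$ and of the product. Then (1) holds.

In (2), $\Delta$ acts on $M$. Its image in $\mathrm{GL}(M)$ is infinite, since $w$ acts nontrivially. By superrigidity, the Zariski closure of this image has Lie algebra $\fg^j$ with $j\geq1$. This closure is a quotient of the Zariski closure of the image of $\rho$. Comparing dimensions, we see that $\rho$ has dense image and $\fg'\cong\fg$. Thus $\fg'$ is irreducible, $M=\fg'$, and $\rho$ factors through $\Delta$.

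Superrigidity now gives $\rho=\theta\circ\sigma$ on a normal subgroup $\Delta'$ of finite index. Here $\sigma$ is induced by an embedding $\Bbbk\to\C$, and $\theta\colon\bG\to\bG'$ is an isomorphism. For $\gamma\in\Delta$, the element $\rho(\gamma)^{-1}\theta(\sigma(\gamma))$ centralizes the Zariski dense group $\rho(\Delta')$, so it is trivial. Finally, $\theta$ and $\sigma$ preserve dimensions of centralizers.
\end{proof}

We now construct $\Gamma$. Take a finite connected simplicial complex on the vertices $1,\dots,m$. Radial projection identifies it with the set of $t\in[0,1]^m$ whose support is a simplex and whose largest coordinate is $1$ (compare \cite{BP}). Replacing $t_1$ by $1-t_1$, we obtain a model $Y\subset[0,1]^m$ that is a union of closed faces of the cube and contains $0$. Each face is specified by equations $t_\nu=\epsilon_\nu\in\{0,1\}$ on some of the coordinates.

Take disjoint index sets $I_0,I_1,\dots,I_m$, with $|I_0|=3$ and $|I_\nu|=5$ for $\nu\geq1$. Let $F$ be the free group on $c$ and on one \emph{block} of letters $x^i=(x^i_1,\dots,x^i_s)$ for each index $i$. Its rank is $r=1+s(3+5m)$. Define finite sets of words
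$$\cS^i_0=\{[c,x^i_j]\mid 1\leq j\leq s\},\qquad
\cS^i_1=\{u(c,x^i)\mid u\in\cR\},\qquad
\cP=\bigcup_{i\notin I_0}\cS^i_0.$$
Choose a face $\sigma\subset Y$ and one index $i_0\in I_0$. For each coordinate $t_\nu=\epsilon_\nu$ that is fixed on $\sigma$, choose three indices $i\in I_\nu$. Form the union of $\cS^{i_0}_1$ and of the sets $\cS^i_{\epsilon_\nu}$ for the chosen indices. Let $\cN_1,\dots,\cN_q$ be all the sets obtained in this way.

Define $\Gamma$ to be the quotient of $F$ by the relators
\begin{gather}
[c^h,x^i_j]\qquad(i\notin I_0,\ 1\leq j\leq s),\label{R1}\\
[\cdots[[p,\,g_1n_1g_1^{-1}],\,g_2n_2g_2^{-1}],\dots,g_qn_qg_q^{-1}].\label{R2}
\end{gather}
In \eqref{R2}, $p$ runs over $\cP$, $n_l$ runs over $\cN_l$, and $g_l$ runs over the words of length at most $d^2$. These relators are finitely many commutators, so $\Gamma$ is exponent-canceling of rank $r$.

For $\bG'$ as in Lemma \ref{frame}, define two subsets of $\hm(F,\bG')$:
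$$B=\{\rho\mid\rho(\cP)=1\},\qquad
E=\{\rho\mid\rho(c)\neq1,\ \rho(\cN_l)=1\text{ for some }l\}.$$
Since $\rho(c)^h=1$ on $E$, both sets are closed, and both lie in $\hm(\Gamma,\bG')$. By Lemma \ref{frame}, every point of $E$ has Zariski dense image, and $E$ is empty unless $\bG'\cong\bG$. The key step is that no other representation comes close to these.

\begin{proposition}\label{clopen}
The set $B\cup E$ is open and closed in $\hm(\Gamma,\bG')$.
\end{proposition}

\begin{proof}
First let $\rho\in E$. Some block $i_0\in I_0$ satisfies $\rho(\cS_1^{i_0})=1$, and we write the word $w$ in that block. Every $\rho'$ close to $\rho$ is irreducible on $\fg'$ and has $\rho'(c)\neq1$ and $\rho'(w)\neq1$. So $\rho'$ has infinite image. The Lie algebra of the Zariski closure of the image is then a nonzero submodule of $\fg'$, and hence $\rho'$ has Zariski dense image.

Let $a\in\bG'$ and $\rho'(n)$ be nontrivial. We claim that $[a,\rho'(gng^{-1})]\neq1$ for some $g$ of length at most $d^2$. Consider the span in $\mathrm{End}(\fg')$ of the elements $\rho'(gng^{-1})$ with $g$ of length at most $\ell$. It grows strictly with $\ell$ until it stabilizes, so it is stable by $\ell=d^2$. If the claim failed, $a$ would centralize a nontrivial normal subgroup of $\rho'(F)$. Such a subgroup is Zariski dense, so $a=1$, a contradiction.

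If $\rho'\notin B\cup E$, there are $p\in\cP$ and $n_l\in\cN_l$, for $l=1,\dots,q$, all with nontrivial images. Applying the claim $q$ times produces a relator \eqref{R2} that $\rho'$ does not kill. So $B\cup E$ is a neighborhood of $\rho$ in $\hm(\Gamma,\bG')$.

Now let $\rho\in B\setminus E$, and suppose that $\rho$ is the limit of a sequence $\rho_t\in\hm(\Gamma,\bG')\setminus B$. Put
$$\varepsilon_t=\max_{p\in\cP}\|\log\rho_t(p)\|,$$
a positive sequence tending to $0$. Pass to a subsequence along which $\varepsilon_t^{-1}\log\rho_t(p)$ converges for every $p\in\cP$. Let $P$ be the normal closure of $\cP$ in $F$. By the Campbell--Hausdorff formula, the limit
$$v(y)=\lim_t\,\varepsilon_t^{-1}\log\rho_t(y)$$
exists for all $y\in P$. It defines a nonzero homomorphism $v\colon P\to\fg'$ with $v(gyg^{-1})=\Ad\rho(g)\,v(y)$. The relators \eqref{R1} and \eqref{R2} lie in $P$ and are killed by $v$.

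Let $M$ be an irreducible quotient of the complex span of $v(P)$, and let $\bar v\colon P\to M$ be the induced map. Then $\bar v(p)\neq0$ for some $p\in\cP$. Also, $\bar v([y,g])=(1-g)\bar v(y)$ for $y\in P$ and $g\in F$.

Suppose that every $\cN_l$ contains an element $n_l$ acting nontrivially on $M$. For any nonzero $u\in M$, the vectors $g^{-1}u$ with $g$ of length at most $d$ span $M$. So $(1-gn_lg^{-1})u\neq0$ for one such $g$. Starting from $u=\bar v(p)$ and repeating this $q$ times gives a relator \eqref{R2} not killed by $\bar v$, which is impossible. Hence some $\cN_l$ acts trivially on $M$.

If $c$ acts nontrivially on $M$, apply Lemma \ref{frame} to the block $i_0\in I_0$ used in $\cN_l$. It gives $M=\fg'$, and so $\rho\in E$, contrary to assumption. If $c$ acts trivially on $M$, write $p=[c,x^i_j]$. Then \eqref{R1} gives
$$0=\bar v([c^h,x^i_j])=(1+c+\dots+c^{h-1})\,\bar v(p)=h\,\bar v(p),$$
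again a contradiction. So $B$ is a neighborhood of $\rho$.
\end{proof}

Now take $\bG'=\bG$. For $c\in\bG$ with $c\neq1$ and $c^h=1$, put
$$V_0(c)=\{x\in\bG^s\mid[c,x_j]=1\text{ for all }j\},\qquad
V_1(c)=\{x\in\bG^s\mid\cR(c,x)=1\}.$$
These sets are disjoint, because $c$ and any $x\in V_1(c)$ generate a Zariski dense subgroup. For a set $V$ of blocks, let $W_n(V)$ be the set of $n$-tuples of blocks of which at most two lie outside $V$. Then $W_5(V_0(c))$ and $W_5(V_1(c))$ are disjoint.

Unwinding the definitions, $E=\bigcup_{\sigma\subset Y}E_\sigma$, where $E_\sigma$ is given by the following conditions:
\begin{itemize}
\item $c\neq1$ and $c^h=1$;
\item $(x^i)_{i\in I_0}\in W_3(V_1(c))$;
\item $(x^i)_{i\in I_\nu}\in W_5(V_{\epsilon_\nu}(c))$ for each coordinate $t_\nu=\epsilon_\nu$ fixed on $\sigma$.
\end{itemize}
In particular, $E_\sigma\cap E_{\sigma'}=E_{\sigma\cap\sigma'}$, where $E_\emptyset=\emptyset$.

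\begin{lemma}\label{map}
There is a continuous conjugation-invariant map $f\colon\hm(\Gamma,\bG)\to Y$ with $f(E_\sigma)\subset\sigma$ for every face $\sigma\subset Y$.
\end{lemma}

\begin{proof}
For $\epsilon=0,1$, consider the set of pairs $(c,x)$ with $c\neq1$, $c^h=1$ and $x\in W_5(V_\epsilon(c))$. These are two disjoint, Zariski closed, invariant subsets of $\bG^{1+5s}$. Since $\bG$ is reductive, there is an invariant regular function $\psi$ equal to $\epsilon$ on the set with index $\epsilon$. Put $\phi=\min(1,\max(0,\mathrm{Re}\,\psi))$. On $E$, let the $\nu$-th coordinate of $f$ be $\phi(c,(x^i)_{i\in I_\nu})$. Then $f(E_\sigma)\subset\sigma$, and $f=0$ on $B\cap E$. By Proposition \ref{clopen}, setting $f=0$ off $E$ gives a continuous map.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Choose a simple ideal of the Lie algebra of $G$. The adjoint action on it gives a homomorphism from $G$ to a simple complex adjoint group $\bG$. There is a connected Lie subgroup $G_1\subset G$ that covers the identity component $H$ of a real form of $\bG$. Indeed, take the subgroup belonging to the ideal if it is absolutely simple, and to a compact form of the ideal otherwise. Choose any $c_0\in H$ of finite order $h>1$, and construct $\Gamma$. By invariance, $f$ induces a map $\fX_\Gamma(G)\to Y$.

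Lift the generators of $\Delta$ to $\tilde c\in G_1$ and $\tilde x\in G_1^s$. Choose a path $\gamma$ in $G_1^s$ from the identity tuple to $\tilde x$. Define $\iota\colon Y\to G_1^r$ by
$$\iota(t)\colon\qquad c\mapsto\tilde c,\qquad x^i\mapsto\tilde x\ \ (i\in I_0),\qquad x^i\mapsto\gamma(t_\nu)\ \ (i\in I_\nu,\ \nu\geq1).$$
If $t\in\sigma$, then $\iota(t)$ lies over $E_\sigma$. The point $\iota(0)$ is joined to the identity tuple by a path lying over $B$, obtained by contracting $c$ and the blocks in $I_0$. By Lemma \ref{cover}, $\iota(Y)\subset\hm^0(\Gamma,G_1)$.

The map $f\circ\iota$ sends each face of $Y$ into itself, so the straight-line homotopy joins it to the identity. Thus $Y$ is a homotopy retract of $\fX^0_\Gamma(G)$.
\end{proof}

For part (1) we choose $c_0$ with care. From now on $H$ is the compact form of $\bG$, and $h$ is the Coxeter number. Let $G_1$ be the universal cover of either $H$ or $\bG$. In the notation of the appendix, let $\xi_0$ be the point of the alcove at which every simple root equals $1/h$. Let $c_0$ be the image of $\exp\xi_0$ in $H$; this is the principal element of Kostant \cite{Ko}. Let $C$ be the conjugacy class of $\exp\xi_0$ in $G_1$. Then
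\begin{equation}\label{principal}
C=\{g\in G_1\mid g\text{ is regular and }g^h\text{ is central}\}.
\end{equation}
Indeed, such a $g$ is conjugate to $\exp\eta$ with $\eta$ in the open alcove. The simple roots take values $k_j/h$ at $\eta$, with integers $k_j\geq1$. The coefficients $m_j$ of the highest root satisfy $\sum m_j=h-1$ and $\sum m_jk_j<h$, so every $k_j=1$.

By \eqref{principal}, $C$ is stable under multiplication by the center $Z$ of $G_1$. So $Z$ fixes $\xi_0$. We also note that $C$ is simply connected, because $G_1$ is simply connected and centralizers of elliptic elements in it are connected.

\begin{lemma}\label{twisted}
For $\mathbf z=(z_1,\dots,z_b)\in Z^b$, let
$$Q=\{(c,y)\in G_1\times G_1^b\mid y_jcy_j^{-1}=z_jc\text{ for all }j\},$$
and let $Q_C\subset Q$ be the part where $c\in C$. Then $Q$ and $Q_C$ are nonempty and path-connected, and $\pi_1(Q_C)\to\pi_1(Q)$ is onto.
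\end{lemma}

\begin{proof}
Let $\fA'$ be the set of points of the alcove fixed by every $(z_j)_*$. It is convex and contains $\xi_0$. We have $\mu(c)\in\fA'$ for all $(c,y)\in Q$. Let $T=\exp\mathfrak t$. By \eqref{center} there are elements $n_j\in G_1$ with $n_j\exp(\eta)n_j^{-1}=z_j\exp\eta$ for all $\eta\in\fA'$. Put
$$Q_0=\exp(\fA')\times n_1T\times\dots\times n_bT\,\subset\,Q.$$

The open sets $\{(c,y)\in Q\mid c\in U_\xi\}$, for $\xi\in\fA'$, form a cover closed under finite intersections. By Lemma \ref{charts}, the homotopy $(c,y)\mapsto(\lambda_t(c),y)$ retracts such a set onto $Q_\xi=\{(c,y)\in Q\mid c\in C_\xi\}$, and it preserves $Q_0$.

Let $Z_1$ be the centralizer of $\exp\xi$ in $G_1$, which is connected. Then $Q_\xi$ is a bundle over the simply connected space $G_1/Z_1$, with fiber $\prod_jn_jZ_1$. The map $\pi_1(T)\to\pi_1(Z_1)$ is onto. Hence $Q_\xi$ is path-connected, and its fundamental group is generated by that of the connected set $Q_\xi\cap Q_0$.

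It follows that $Q$ is path-connected and, by Lemma \ref{subdivide}, that $\pi_1(Q_0)\to\pi_1(Q)$ is onto. Finally, $Q_0$ deformation retracts into $Q_{\xi_0}=Q_C$, because $\fA'$ is convex.
\end{proof}

\begin{proposition}\label{iso}
The map $f$ induces an isomorphism $\pi_1(\hm^0(\Gamma,G_1))\cong\pi_1(Y)$.
\end{proposition}

\begin{proof}
Let $\wt B$, $\wt E$ and $\wt E_\sigma$ be the preimages in $G_1^r$ of $B$, $E$ and $E_\sigma$. All the spaces below are semi-algebraic, so van Kampen's theorem applies to their finite closed semi-algebraic covers.

By Lemma \ref{frame} and \eqref{principal}, $c\in C$ at every point of $\wt E$. The equivariant map $\wt E\to C$ is a fiber bundle. Fix $c\in C$, and write $V_0,V_1\subset G_1^s$ for the preimages of the sets defined earlier. Both are nonempty: $V_0$ contains the identity tuple, and $V_1$ contains a conjugate of a lift of the generators $x_1,\dots,x_s$ of $\Delta$.

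We claim that $W_n(V_\epsilon)$ is path-connected and simply connected for $n\geq3$. Since $G_1^s$ is connected, the pair $(G_1^s,V_\epsilon)$ is homotopy equivalent to a CW pair whose $0$-cells all lie in the subcomplex. A homotopy equivalence of pairs induces one of the spaces $W_n$. In the CW model, a product cell outside $W_n$ has at least three factors of positive dimension. So $W_n$ contains the $2$-skeleton of a complex homotopy equivalent to $G_1^{sn}$, and the claim follows.

The fiber of $\wt E_\sigma$ over $c$ is a product of copies of $W_3(V_1)$, $W_5(V_\epsilon)$ and $G_1^{5s}$. It is therefore path-connected and simply connected. These fibers cover the fiber of $\wt E$, and they intersect in the same pattern as the faces $\sigma\subset Y$. The map $f$ respects the two covers. By van Kampen's theorem for groupoids, the fiber of $\wt E$ is connected, and $f$ maps its fundamental group isomorphically onto $\pi_1(Y)$. Since $C$ is simply connected, the fundamental group of the fiber surjects onto $\pi_1(\wt E)$.

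Next put $b=5ms$. The space $\wt B$ is the disjoint union, over $\mathbf z\in Z^b$, of the closed sets $G_1^{3s}\times Q$, with $Q$ as in Lemma \ref{twisted}. Since $0$ is a vertex of $Y$, a point of $G_1^{3s}\times Q$ lies in $\wt E$ exactly when $c\in C$ and the three blocks indexed by $I_0$ lie in $W_3(V_1(c))$. So $(G_1^{3s}\times Q)\cap\wt E$ is a bundle over $Q_C$ with nonempty connected fiber. By Lemma \ref{twisted} this intersection is connected, and its fundamental group surjects onto that of $G_1^{3s}\times Q$.

Attach these pieces to $\wt E$ one at a time. Van Kampen's theorem shows that $\wt B\cup\wt E$ is connected and that $\pi_1(\wt E)\to\pi_1(\wt B\cup\wt E)$ is onto. By Proposition \ref{clopen} and Lemma \ref{cover},
$$\wt B\cup\wt E=\hm^0(\Gamma,G_1).$$
Thus the fundamental group of the fiber of $\wt E$ surjects onto $\pi_1(\hm^0(\Gamma,G_1))$, and the composite with $f_*$ is an isomorphism. Hence $f_*$ is an isomorphism.
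\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $\bG$ be the complex adjoint group of the chosen simple factor, and take $Y$ with $\pi_1(Y)\cong\pi$. Write the universal cover of $DG$ as a product $\wt G=\prod_iG_i$ of simple groups. Then $\hm^0(\Gamma,\wt G)=\prod_i\hm^0(\Gamma,G_i)$. Proposition \ref{iso} applies to the $k$ factors of the same type as $\bG$.

Any other factor $G_i$ has a complex adjoint group $\bG'\not\cong\bG$ of dimension at most $d$, and for this group $E=\emptyset$. Now $B=\hm(A_L,\bG')$, where $L$ is a star with center $c$ together with $3s$ isolated vertices. By Proposition \ref{clopen} and Lemma \ref{cover}, $\hm^0(\Gamma,G_i)=\hm^0(A_L,G_i)$. This space is simply connected by Proposition \ref{chordal}.

Composing $f$ with the $k$ projections $G\to\bG$ gives a map $\fX^0_\Gamma(G)\to Y^k$. We have shown that the composite
$$\pi_1(\hm^0(\Gamma,\wt G))\to\pi_1(\fX^0_\Gamma(G))\to\pi_1(Y^k)=\pi^k$$
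is an isomorphism. So the first arrow in Lemma \ref{exact}(2) is injective and has a left inverse. Therefore $\pi_1(\fX^0_\Gamma(G))\cong\pi^k\times\pi_1(G/DG)^r$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undecidable}]
The data $d$, $h$ and $\cR$ depend only on $G$. So the presentation \eqref{R1}--\eqref{R2} is computable from a presentation of $\pi$. A finitely generated Abelian group is Hopfian, so $\pi^k\times\pi_1(G/DG)^r\cong\pi_1(G/DG)^r$ if and only if $\pi$ is trivial. Triviality of finitely presented groups is undecidable, by the Adian--Rabin theorem \cite{Rab}.
\end{proof}

For real forms that are neither compact nor complex, we have shown that $\pi$ occurs as a retract, which disproves the conjecture. We have not computed the whole fundamental group in that case, because \eqref{principal} need not be a single conjugacy class in such a group.

\begin{question}
Let $G$ be a connected real reductive group with simple Lie algebra, and let $\pi$ be finitely presented. Is there always an exponent-canceling $\Gamma$, of some rank $r$, with $\pi_1(\fX^0_\Gamma(G))\cong\pi\times\pi_1(K/DK)^r$?
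\end{question}

\appendix

\section{Retractions onto conjugacy classes}

The open sets below are the charts of Li and Nadler \cite{LN}. We give a proof in order to record the symmetries used above.

Let $\GG$ be a simply connected simple complex group, and let $\exp\mathfrak t$ be a maximal compact torus. Normalize the roots so that $\exp\eta$ acts on the $\alpha$-root space by $e^{2\pi i\alpha(\eta)}$. Let $\fA\subset\mathfrak t$ be the closed fundamental alcove, which is a simplex. We recall some standard facts.

An element is \emph{elliptic} if it lies in a compact subgroup. Each elliptic element is conjugate to $\exp\eta$ for a unique $\eta\in\fA$. Write $C_\eta$ for the conjugacy class of $\exp\eta$, $Z_\eta$ for its centralizer, and $\mathfrak z_\eta$ for the Lie algebra of $Z_\eta$. The group $Z_\eta$ is connected, and its roots are the $\alpha$ with $\alpha(\eta)\in\Z$. The tangent cone of $\fA$ at $\eta$ is a Weyl chamber for $Z_\eta$.

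By the Jordan decomposition, each $g\in\GG$ is uniquely $g_e\exp X_g$, where $g_e$ is elliptic and fixes $X_g$, and $\mathrm{ad}\,X_g$ has real eigenvalues. Define $\mu(g)\in\fA$ by $g_e\in C_{\mu(g)}$. The map $\mu$ is continuous, since it factors through the adjoint quotient of $\GG$.

A central element $z$ acts on $\fA$ by an affine automorphism $z_*$. There is an element $n_z$ in the normalizer of $\exp\mathfrak t$, which may be taken in the compact form, with
\begin{equation}\label{center}
z\exp\eta=n_z\exp(z_*\eta)\,n_z^{-1}\qquad(\eta\in\fA).
\end{equation}
Similarly, an antiholomorphic involution $\tau$ preserves $\mathfrak t$ and $\fA$ after composition with an inner automorphism. It thus induces an affine automorphism $\tau_*$ of $\fA$, which is the identity for the compact form. For $\beta=z$ or $\beta=\tau$ we have $\mu\circ\beta=\beta_*\circ\mu$.

Let $\St(\xi)$ be the open set of $\eta\in\fA$ such that every facet of $\fA$ containing $\eta$ contains $\xi$. Put $U_\xi=\mu^{-1}(\St(\xi))$. Then $U_\xi$ depends only on the open face containing $\xi$, and $U_\xi\cap U_{\xi'}=U_{(\xi+\xi')/2}$.

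\begin{lemma}\label{charts}
There is a strong deformation retraction $\lambda_t$ of $U_\xi$ onto $C_\xi$, with $\lambda_1=\mathrm{id}$, given by
\begin{equation}\label{retraction}
\lambda_t(g)=a\exp\bigl(\xi+t(\eta-\xi)\bigr)a^{-1}\exp(tX_g),\quad\text{where }g_e=a\exp(\eta)a^{-1},\ \eta=\mu(g).
\end{equation}
It commutes with conjugation; in particular, anything commuting with $g$ commutes with $\lambda_t(g)$. It also commutes with $\beta=z$ or $\beta=\tau$ whenever $\beta_*\xi=\xi$.
\end{lemma}

\begin{proof}
If $\eta\in\St(\xi)$ and $\alpha(\eta)\in\Z$, then $\alpha(\xi)=\alpha(\eta)$. So $Z_\eta\subset Z_\xi$, the group $Z_\eta$ fixes $\eta-\xi$, and $\mathfrak z_\eta$ is the centralizer of $\eta-\xi$ in $\mathfrak z_\xi$.

Let $\Omega\subset\mathfrak z_\xi$ be the set of $Z_\xi$-conjugates of elements $\eta-\xi+X$, where $\eta\in\St(\xi)$, $X\in\mathfrak z_\eta$, and $\mathrm{ad}\,X$ has real eigenvalues. Equivalently, $\Omega$ consists of the elements whose elliptic part is $Z_\xi$-conjugate into $\St(\xi)-\xi$. The latter set is open in a closed Weyl chamber of $Z_\xi$, so $\Omega$ is open. It is also star-shaped about $0$.

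Consider the map
$$\Phi\colon\GG\times_{Z_\xi}\Omega\to U_\xi,\qquad\Phi[a,X']=a\exp(\xi)\exp(X')a^{-1}.$$
It is bijective. Indeed, $g$ determines $\eta=\mu(g)$ and $X_g$, and it determines the element $a$ in \eqref{retraction} up to $Z_\eta$, which lies in $Z_\xi$ and fixes $\eta-\xi$.

It is also a local diffeomorphism. Take $X'=\eta-\xi+X$ and $g=\Phi[1,X']$. On $\mathrm{Lie}(\GG)/\mathfrak z_\xi$, the eigenvalues of $\Ad(g)$ have arguments $2\pi\alpha(\eta)$ with $\alpha(\xi)\notin\Z$. These are not multiples of $2\pi$, so $\Ad(g)-1$ is invertible there. On $\mathfrak z_\xi$, the eigenvalues of $\mathrm{ad}\,X'$ have imaginary parts $0$ or $2\pi\alpha(\eta-\xi)$ with $\alpha(\xi)\in\Z$. None of these is a nonzero multiple of $2\pi$, so the differential of $\exp$ is invertible at $X'$.

Thus $\Phi$ is a diffeomorphism, and $\lambda_t(\Phi[a,X'])=\Phi[a,tX']$ is a strong deformation retraction onto $C_\xi$. This is formula \eqref{retraction}. The symmetries follow from that formula, since $\beta_*$ is affine, $X_{zg}=X_g$, and $X_{\tau(g)}=d\tau(X_g)$.
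\end{proof}

\end{document}
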